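\documentclass[leqno,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tJ}{\tilde G^J_N}
\newcommand{\dg}{\mathfrak{g}}
\newcommand{\dsl}{\mathfrak{sl}}
\newcommand{\dU}{\mathfrak{U}}
\newcommand{\dZ}{\mathfrak{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sL}{\mbox{\it \L}}
\newcommand{\pz}{\partial_z}
\newcommand{\pbz}{\partial_{\bar z}}
\newcommand{\pt}{\partial_\tau}
\newcommand{\pbt}{\partial_{\bar\tau}}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
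\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ord}{Ord}

\begin{document}
\title{The Casimir operator of the higher rank Jacobi group\\
by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Conley and Raum
describing the center of the enveloping algebra of the rank~$N$ Jacobi
group and the Casimir operator by which it acts.  The basis of the Lie
algebra is arranged in one symmetric matrix, and the proof consists of
completing the square in that matrix.  We also derive from two commutator
identities their result that H-harmonicity forces semi-holomorphicity
when $N \ge 2$.
\end{abstract}

\section{Introduction}

Real analytic Jacobi forms, as studied by Berndt and Schmidt \cite{BS98},
Pitale \cite{Pi09}, and Bringmann and Richter \cite{BR10}, are defined by
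means of an invariant differential operator of order~3.  Conley and Raum
\cite{CR10} found the operator which takes its place for indices of
rank~$N$.  They showed that the center of the enveloping algebra of the
extended Jacobi group $\tJ$ is freely generated by the center of the Lie
algebra and an explicit element $\Omega_N$ of degree $N+2$, and they
calculated the operator by which $\Omega_N$ acts.  This result,
Theorems~5.1 and~2.4 of \cite{CR10}, underlies their definition of
Maa\ss-Jacobi forms, and it is the subject of this note.

Their proof, which is also the one quoted by Conley and Dahal \cite{CD14},
uses the virtual copy of $\dsl_2$ of Borho \cite{Bo76}, Quesne \cite{Qu88},
and Campoamor-Stursberg and Low \cite{CL09}.  A localization of the
enveloping algebra is factored as a tensor product, the center of each
factor is determined, and denominators are cleared.  That $\Omega_N$ has no
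denominator is deduced from the irreducibility of the symmetric
determinant.  The operator then comes from a long computation, which is not
printed.

More recently Gubbiotti, Latini, and van Geemen \cite{GLG25} met the same
Lie algebra in the theory of integrable systems.  They observed that its
adjoint action is an action by congruences on a symmetric matrix $A$ of
size $N+2$, so that $\det A$ is an invariant of the symmetric algebra, and
they counted the functionally independent invariants.  These facts alone
give neither generators of the ring of invariants, nor the element
$\Omega_N$, nor its action.

We take the matrix $A$ from \cite{GLG25} and obtain the whole theorem from
it.  Completing the square shows that every invariant is a polynomial in
$\det A$ whose coefficients are rational in the central variables, and a
substitution shows that no variable can occur in their denominators.  Up to
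two lower terms, $\Omega_N$ is $-\frac14\det A$ with its factors put in
order, so it visibly has no denominator.  The tensor factorization, the
centers of the factors, and the irreducibility argument are thus not
needed.  From the earlier proof we keep the three elements spanning the
virtual $\dsl_2$ and their quadratic Casimir element.  Here they arise from
the Schur complement of $A$, which supplies their covariance.  Finally,
translation invariance reduces the calculation of the operator to one use
of the Leibniz rule, and we give it in full.  Beyond linear algebra we use
only the Poincar\'e-Birkhoff-Witt (PBW) theorem and unique factorization of
polynomials.

Section~\ref{sec:statement} contains the definitions and the statement.  In
Section~\ref{sec:hharmonic}, on which nothing else depends, we prove the
other theorem announced in the abstract of \cite{CR10}, concerning
H-harmonic forms.  The main proof occupies Section~\ref{sec:casimir}.

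\section{The Jacobi group and its slash actions}
\label{sec:statement}

Our normalizations are those of \cite{CR10}.  We use $\epsilon_j$ and
$\epsilon_{jl}$ for standard basis vectors and matrix units, and we put
$C[w] := w^\T C w$ and
$J := \bigl(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\bigr)$.
The connected Lie group $\tJ$ consists of the triples $(M,X,\kappa)$ of
real matrices with $M \in \SL_2(\RR)$, $X = (X_1\ X_2)$ of size
$N \times 2$, and $\kappa + \frac12 XJX^\T$ symmetric.  They multiply by
\[
 (M,X,\kappa)(M',X',\kappa')
 = (MM',\ XM'+X',\ \kappa+\kappa'-XM'JX'^{\T}).
\]
Its complexified Lie algebra $\dg$ has a basis made up of
$E = \epsilon_{12}$, $F = \epsilon_{21}$, $H = \epsilon_{11}-\epsilon_{22}$
in the first component, $e_j = \epsilon_{j2}$, $f_j = \epsilon_{j1}$ in the
second, and $Z_{jl} = Z_{lj} = \frac12(\epsilon_{jl}+\epsilon_{lj})$ in the
third.  The non-zero brackets are
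\begin{equation}\label{eq:brackets}
\begin{gathered}
 {[H,E]} = 2E, \quad [H,F] = -2F, \quad [E,F] = H, \quad
 [e_j,f_l] = -2Z_{jl}, \\
 [H,e_j] = e_j, \quad [H,f_j] = -f_j, \quad
 [E,f_j] = -e_j, \quad [F,e_j] = -f_j.
\end{gathered}
\end{equation}
Collect the $e_j$ and $f_j$ in columns $e$ and $f$, and the $Z_{jl}$ in a
matrix $Z$.  Let $\cS(\dg)$ be the symmetric algebra, $\dU(\dg)$ the
enveloping algebra, and $\dZ(\dg)$ the center of $\dU(\dg)$.  By PBW,
$\dU(\dg)$ is a domain, so it embeds in its localization at the central
element $\det Z$.  There we set $s := e^\T Z^{-1} f$ and define the
\emph{Casimir element}
\begin{equation}\label{eq:Omega}
\begin{aligned}
 \Omega_N := \det(Z) \Bigl( & H^2 - (N+2)H + 4EF
   - \bigl(H - \tfrac12(N+3)\bigr)s \\
 & + E\,Z^{-1}[f] - Z^{-1}[e]\,F
   + \tfrac14 e^\T s Z^{-1} f - \tfrac14 Z^{-1}[e]\,Z^{-1}[f] \Bigr).
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 5.1]{CR10}}]\label{thm:center}
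The element $\Omega_N$ belongs to $\dU(\dg)$ and has degree $N+2$.  The
algebra $\dZ(\dg)$ is the polynomial algebra on the algebraically
independent elements $\Omega_N$ and $Z_{jl}$, $1 \le j \le l \le N$.
\end{theorem}

Let $\HS$ be the upper half plane, and give $\HS_{1,N} := \HS \times \CC^N$
the coordinates $\tau = x+iy$ and $z = u+iv$.  Fix $k \in \ZZ$ and a
complex symmetric $N \times N$ matrix $L$, and put $\sL := 2\pi i L$.  For
$M = \bigl(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\bigr)$ and
$w := z + X_1\tau + X_2$, the usual right action of $\tJ$ on
$C^\infty(\HS_{1,N})$ is
\begin{equation}\label{eq:slash}
\begin{aligned}
 \phi|_{k,L}[M,X,\kappa](\tau,z) := {} & (c\tau+d)^{-k}\,
   \phi\Bigl(\frac{a\tau+b}{c\tau+d}, \frac{w}{c\tau+d}\Bigr) \\
 & \times \exp\Bigl(\tr(\sL\kappa) + X_1^\T \sL (z+w)
   - \frac{c\,\sL[w]}{c\tau+d}\Bigr).
\end{aligned}
\end{equation}
The differential operators commuting with it form an algebra
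$\mathbb{D}_{k,L}$.  Differentiating \eqref{eq:slash} gives a map $\rho$
from $\dU(\dg)$ to differential operators, which reverses products because
the action is on the right.  The \emph{Casimir operator} is
$\rho(\Omega_N)$.

Put $\Delta_\lambda := 4y^2\pt\pbt - 2i\lambda y\pbt$, and when $L$ is
invertible put
\begin{equation}\label{eq:C}
\begin{aligned}
 \cC^{k,L} := {} & -2\Delta_{k-N/2}
   + 2y^2\bigl(\pbt\,\sL^{-1}[\pz] + \pt\,\sL^{-1}[\pbz]\bigr)
   - 8y\,\pt\, v^\T\pbz \\
 & - \tfrac12 y^2\bigl(\sL^{-1}[\pbz]\,\sL^{-1}[\pz]
   - (\pbz^\T\sL^{-1}\pz)^2\bigr)
   + 2y\,(v^\T\pbz)\,\pz^\T\sL^{-1}\partial_u \\
 & - \tfrac12(2k-N+1)\,iy\,\pbz^\T\sL^{-1}\partial_u
   + 2v^\T(v^\T\pbz)\pbz + (2k-N-1)\,i v^\T\pbz.
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 2.4]{CR10}}]\label{thm:operator}
If $L$ is invertible, then
\[
 \rho(\Omega_N) = \det(\sL)\bigl(k(k-N-2) - 2\,\cC^{k,L}\bigr),
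 \qquad \rho\bigl(\dZ(\dg)\bigr) = \CC[\cC^{k,L}].
\]
The operator $\cC^{k,L}$ is a central element of $\mathbb{D}_{k,L}$.  On
semi-holomorphic functions, that is, those holomorphic in $z$, it agrees
with $-2\Delta_{k-N/2} + 2y^2\pbt\,\sL^{-1}[\pz]$.
\end{theorem}

The quartic part of \eqref{eq:C} is $-\frac12 y^2$ times the Gram
determinant of $\pz$ and $\pbz$ with respect to $\sL^{-1}$.  So the order
is 4 if $N \ge 2$, and drops to 3 if $N = 1$.

\section{H-harmonic functions}
\label{sec:hharmonic}

Consider the columns of operators $Y_- := -iy\pbz$ and
$Y_+ := i\pz + 2iy^{-1}\sL v$.  Since $\sL$ is symmetric, the entries of
each column commute, and $[Y_{-,j},Y_{+,l}] = i\sL_{jl}$.  Following
\cite{CR10}, call $\phi$ \emph{H-harmonic} if $(gY_+)^\T(gY_-)\phi = 0$ for
every $g \in \GL_N(\RR)$.

For Maa\ss-Jacobi forms the next result is \cite[Theorem~3.4]{CR10}, where
it is proved using Fourier expansions.  It is stated for smooth functions
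and studied further in \cite{WR12}, and we make no claim of priority for
the argument below.  The operators $T_{jl}$ in it are essentially the copy
of $\mathfrak{gl}_N$ used in \cite{CD14}.

\begin{theorem}
Let $N \ge 2$ and let $L$ be invertible.  A smooth function $\phi$ on an
open subset of $\HS_{1,N}$ is H-harmonic if and only if it is
semi-holomorphic.
\end{theorem}

\begin{proof}
Semi-holomorphicity means $Y_-\phi = 0$, so it implies H-harmonicity.
Conversely, let $\phi$ be H-harmonic.  Real positive definite matrices span
the complex symmetric matrices, so $Y_+^\T C Y_-\phi = 0$ for every complex
symmetric $C$.  Choose $h \in \GL_N(\CC)$ with $h(i\sL)h^\T = I_N$, and put
$a := hY_-$, $b := hY_+$, and $T_{jl} := b_j a_l$.  Then
$[a_j,b_l] = \delta_{jl}$, and every $T_{jl}+T_{lj}$ annihilates $\phi$.
Given $l$, pick $j \ne l$.  The identities
\[
 2T_{jl} = (T_{jl}+T_{lj}) + [T_{jj},\,T_{jl}+T_{lj}], \qquad
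 a_l = a_j T_{jl} - a_l T_{jj}
\]
give first $T_{jl}\phi = 0$ and then $a_l\phi = 0$.  Hence $Y_-\phi = 0$.
\end{proof}

\section{The Casimir operator}
\label{sec:casimir}

Arrange the basis of $\dg$ in the symmetric matrix
\[
 A := \begin{pmatrix} Z & B \\ B^\T & S \end{pmatrix}, \qquad
 B := (e\ \ f), \qquad
 S := \begin{pmatrix} 4E & 2H \\ 2H & -4F \end{pmatrix}.
\]
Thus $\cS(\dg)$ is the ring of polynomials in a generic symmetric matrix of
size $N+2$.  Applying $\ad(Y)$ entrywise, we read from \eqref{eq:brackets}
that $\ad(Y)A = \xi^\T A + A\xi$ for the following pairs:
\[
\begin{array}{c|cccc}
 Y & f_j & e_j & E & F \\ \hline
 \xi & 2\epsilon_{j,N+1} & -2\epsilon_{j,N+2}
     & -\epsilon_{N+1,N+2} & -\epsilon_{N+2,N+1}
\end{array}
\]
As $\xi^2 = 0$, the automorphism $\exp(t\ad Y)$ sends $A$ to
$(1+t\xi)^\T A(1+t\xi)$.  These $Y$ generate $\dg$, and the elementary
matrices $1+t\xi$ generate the group
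\[
 \cG := \Bigl\{ g = \begin{pmatrix} I_N & X \\ 0 & M \end{pmatrix} :\
   X \in \CC^{N \times 2},\ M \in \SL_2(\CC) \Bigr\}.
\]
Hence $\cG$ acts on $\dg$ by the automorphisms $A \mapsto g^\T A g$, and
\emph{an element of $\cS(\dg)$ or $\dU(\dg)$ is $\dg$-invariant if and only
if it is fixed by $\cG$.}  In blocks, $g$ fixes $Z$ and acts by
\[
 B \mapsto ZX + BM, \qquad
 S \mapsto X^\T ZX + X^\T BM + M^\T B^\T X + M^\T SM.
\]
So the Schur complement transforms by
\begin{equation}\label{eq:schur}
 S' := S - B^\T Z^{-1} B \ \longmapsto\ M^\T S' M.
\end{equation}
No entries of $B$ are interchanged in checking this, so it holds over the
localizations of both $\cS(\dg)$ and $\dU(\dg)$.  When the entries commute,
the choice $X = -Z^{-1}B$, $M = I_2$ completes the square: it carries $A$
to $\diag(Z,S')$.  In particular $\det A = \det Z \det S'$.

\subsection{The center}

\begin{proposition}\label{prop:invariants}
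The algebra $\cS(\dg)^\dg$ is freely generated by $\det A$ and the $Z_{jl}$
with $j \le l$.
\end{proposition}

\begin{proof}
These elements are fixed by $\cG$, and evaluation at $A = \diag(Z,1,t)$
shows that they are algebraically independent.

Let $p$ be invariant.  A non-degenerate binary quadratic form $S'$ is
$\SL_2(\CC)$-equivalent to $\diag(1,\det S')$.  So after completing the
square we find $p(A) = p\bigl(\diag(Z,1,\det A/\det Z)\bigr)$ whenever $Z$
and $A$ are invertible.  Therefore
\[
 p = \sum_m c_m(Z)\,(\det A)^m
\]
with rational functions $c_m$.  Fix $j$, keep $Z$ generic, and substitute
$B = (\epsilon_j\ \ 0)$ and $S = \diag(0,-t)$.  Then $\det A$ becomes
$t\,d_j$, where $d_j \ne 0$ is the minor of $Z$ omitting row and column $j$
(read $d_1 = 1$ if $N = 1$).  Since $p$ becomes a polynomial in $Z$ and
$t$, each $c_m d_j^m$ is a polynomial.  The reduced denominator of $c_m$
thus divides $d_j^m$, and so it involves no variable from row $j$ of $Z$.
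As $j$ was arbitrary, it is constant.
\end{proof}

We now pass to $\dU(\dg)[\det(Z)^{-1}]$.  There \eqref{eq:brackets} gives
\begin{equation}\label{eq:s}
 f^\T Z^{-1} e = s + 2N, \qquad [H,s] = 0, \qquad [s,e_j] = 2e_j.
\end{equation}
By the first of these, the symmetric part of $S'$ is
$\bigl(\begin{smallmatrix} 4E' & 2H' \\ 2H' & -4F' \end{smallmatrix}\bigr)$,
where
\[
 E' := E - \tfrac14 Z^{-1}[e], \qquad
 H' := H - \tfrac12(s+N), \qquad
 F' := F + \tfrac14 Z^{-1}[f].
\]
These are the elements called $\nu(E)$, $\nu(H)$, and $\nu(F)$ in
\cite{CR10}.

\begin{lemma}\label{lem:Omega}
The element $\Omega_N$ lies in $\dZ(\dg)$, and its leading term is
$-\frac14\det A$.  Moreover,
\begin{equation}\label{eq:omega}
 \omega := H'^2 - 2H' + 4E'F' = \det(Z)^{-1}\Omega_N + \tfrac14 N(N+4).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:s} we have $s^2 = e^\T sZ^{-1}f + 2s$, and so
\begin{align*}
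 H'^2 - 2H' &= H^2 - (N+2)H - \bigl(H - \tfrac12(N+3)\bigr)s
   + \tfrac14 e^\T sZ^{-1}f + \tfrac14 N(N+4), \\
 4E'F' &= 4EF + E\,Z^{-1}[f] - Z^{-1}[e]\,F - \tfrac14 Z^{-1}[e]\,Z^{-1}[f].
\end{align*}
Adding these gives \eqref{eq:omega}.

By \eqref{eq:schur}, the elements $E',H',F'$ commute with $e$ and $f$, and
they transform under $\dsl_2$ exactly as $E,H,F$ do.  In particular
$[E',F'] = [E,F'] = H'$, so $\omega = H'^2 + 2E'F' + 2F'E'$.  The tensor
$H \otimes H + 2E \otimes F + 2F \otimes E$ is $\dsl_2$-invariant.  Hence
$\omega$, and with it $\Omega_N$, commutes with $\dg$.

In commuting variables, the formula $\det A = \det Z\det S'$ reads
\[
 -\tfrac14\det A = \det(Z)\Bigl(\bigl(H-\tfrac12 s\bigr)^2
   + 4\bigl(E-\tfrac14 Z^{-1}[e]\bigr)\bigl(F+\tfrac14 Z^{-1}[f]\bigr)\Bigr).
\]
Let $\Ord\colon \cS(\dg) \to \dU(\dg)$ write each monomial in the order
$Z,H,E,e,f,F$.  This map is $\CC[Z]$-linear, so it extends to the
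localizations.  Every term of \eqref{eq:Omega} is already in this order,
and comparing the two formulas gives
\[
 \Omega_N = -\tfrac14\Ord(\det A) - (N+2)\det(Z)\,H
   + \tfrac12(N+3)\det(Z)\,s.
\]
By Cramer's rule, the last two terms lie in $\dU(\dg)$ and have degree
$N+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
The leading term of any $\Theta \in \dZ(\dg)$ is a homogeneous element of
$\cS(\dg)^\dg$.  By Proposition~\ref{prop:invariants} it equals
$\sum_m c_m(Z)(\det A)^m$, with each $c_m$ a homogeneous polynomial of
degree $\deg\Theta - m(N+2)$.  By Lemma~\ref{lem:Omega},
$\Theta - \sum_m c_m(Z)(-4\Omega_N)^m$ is central and of lower degree.
Induction shows that $\Omega_N$ and the $Z_{jl}$ generate $\dZ(\dg)$.  They
are algebraically independent because their leading terms are.
\end{proof}

\subsection{The slash action of the center}

Assume that $L$ is invertible.  Differentiating \eqref{eq:slash} gives
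$\rho(Z) = \sL$, so $\rho$ extends to the localization.  It also gives
\begin{align*}
 \rho(e) &= \pz + \pbz = \partial_u, \qquad
 \rho(f) = \tau\pz + \bar\tau\pbz + 2\sL z, \\
 \rho(E) &= \pt + \pbt = \partial_x, \qquad
 \rho(H) = 2\tau\pt + 2\bar\tau\pbt + z^\T\pz + \bar z^\T\pbz + k, \\
 \rho(F) &= -\tau^2\pt - \bar\tau^2\pbt - \tau z^\T\pz
   - \bar\tau\bar z^\T\pbz - k\tau - \sL[z].
\end{align*}
With $W := \tau\pz + \bar\tau\pbz$, and remembering that $\rho$ reverses
products, we get
\[
 \rho(s) = W^\T\sL^{-1}\partial_u + 2z^\T\partial_u, \qquad
 \rho\bigl(Z^{-1}[f]\bigr) = \sL^{-1}[W] + 4z^\T W + 4\sL[z] + 2N\tau.
\]
Put $\lambda := k - N/2$ and
\begin{align*}
 P &:= \pt - \tfrac14\sL^{-1}[\pz], &
 R &:= \pbz^\T\sL^{-1}\pz, \\
 Q &:= \pbt - \tfrac14\sL^{-1}[\pbz], &
 V &:= (z-\bar z)^\T\pbz = 2iv^\T\pbz.
\end{align*}
The heat operators $P$ and $Q$, and also $R$, have constant coefficients.
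Substituting in the definitions of $E'$, $H'$, and $F'$ yields
\begin{equation}\label{eq:primed}
\begin{aligned}
 \rho(E') &= P + Q - \tfrac12 R, \\
 \rho(H') &= 2\tau P + 2\bar\tau Q - xR - V + \lambda, \\
 \rho(F') &= -\tau^2 P - \bar\tau^2 Q + \tfrac12\tau\bar\tau R
   + \bar\tau V - \lambda\tau.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
Setting $x = 0$ in the coefficients of \eqref{eq:primed} gives
\begin{gather*}
 E_0 := P + Q - \tfrac12 R, \qquad H_0 := 2iy(P-Q) - V + \lambda, \\
 F_0 := y^2\bigl(P + Q + \tfrac12 R\bigr) - iy(V+\lambda).
\end{gather*}
Since $\pt - \pbt = -i\partial_y$, the operator $H_0$ commutes with $x$.
Therefore $\rho(\omega) = \rho(H')^2 - 2\rho(H') + 4\rho(F')\rho(E')$ and
$H_0^2 - 2H_0 + 4F_0E_0$ have the same coefficients along $x = 0$.  Both
commute with $\rho(E) = \partial_x$, the former because $\omega$ is
central.  So their coefficients do not depend on $x$, and
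\[
 \rho(\omega) = H_0^2 - 2H_0 + 4F_0E_0.
\]

An expression between colons is to be multiplied out commutatively, with
all derivatives then placed on the right.  As $E_0$ has constant
coefficients, $F_0E_0 = \no{F_0E_0}$.  The only non-constant coefficients
in $H_0$ are multiples of $y$ and of the entries of $z - \bar z$, and
\[
 [H_0,\,y] = 2y, \qquad
 [H_0,\,z-\bar z] = (z-\bar z) - iy\,\sL^{-1}\partial_u.
\]
Hence the Leibniz rule gives
\[
 H_0^2 = \no{H_0^2} + 4iy(P-Q) - V + iy\,\pbz^\T\sL^{-1}\partial_u.
\]
It follows that
\[
 \rho(\omega) = \no{H_0^2 + 4F_0E_0} + V - 2\lambda
   + iy\,\pbz^\T\sL^{-1}\partial_u.
\]
In commuting variables, $H_0^2 + 4F_0E_0$ equals
\[
 y^2(16PQ - R^2) - 2iyV(4P-R) - 2i\lambda y(4Q-R) + (V-\lambda)^2.
\]
Note that $4P - R = 4\pt - \pz^\T\sL^{-1}\partial_u$ and
$4Q - R = 4\pbt - \pbz^\T\sL^{-1}\partial_u$.  Thus
$\frac12\bigl(\lambda(\lambda-2) - \rho(\omega)\bigr)$ is the sum of the
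four operators
\begin{align*}
 -8y^2PQ + \tfrac12 y^2R^2
 &= -8y^2\pt\pbt
    + 2y^2\bigl(\pbt\,\sL^{-1}[\pz] + \pt\,\sL^{-1}[\pbz]\bigr) \\
 &\qquad - \tfrac12 y^2\bigl(\sL^{-1}[\pbz]\,\sL^{-1}[\pz] - R^2\bigr), \\
 iyV(4P-R)
 &= -8y\,\pt\,v^\T\pbz + 2y\,(v^\T\pbz)\,\pz^\T\sL^{-1}\partial_u, \\
 i\lambda y(4Q-R) - \tfrac12 iy\,\pbz^\T\sL^{-1}\partial_u
 &= 4i\lambda y\pbt - \tfrac12(2\lambda+1)\,iy\,\pbz^\T\sL^{-1}\partial_u, \\
 -\tfrac12\no{V^2} + \bigl(\lambda-\tfrac12\bigr)V
 &= 2v^\T(v^\T\pbz)\pbz + (2\lambda-1)\,iv^\T\pbz.
\end{align*}
The right sides are exactly the terms of \eqref{eq:C}.  So
$\rho(\omega) = \lambda(\lambda-2) - 2\,\cC^{k,L}$.  Because
$\lambda(\lambda-2) - \frac14 N(N+4) = k(k-N-2)$, equation \eqref{eq:omega}
turns this into the stated formula for $\rho(\Omega_N)$.

The $Z_{jl}$ act by scalars and $\det\sL \ne 0$, so
Theorem~\ref{thm:center} gives $\rho(\dZ(\dg)) = \CC[\cC^{k,L}]$.  The
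connected group $\tJ$ fixes $\dZ(\dg)$ under the adjoint action, whence
$\cC^{k,L} \in \mathbb{D}_{k,L}$.  Every element of $\mathbb{D}_{k,L}$
commutes with $\rho(\dg)$, and therefore with $\cC^{k,L}$.  Finally,
deleting the terms of \eqref{eq:C} which contain $\pbz$ gives the action on
semi-holomorphic functions.
\end{proof}

\end{document}
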